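\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\vip}{\vskip.2cm}
\newcommand{\e}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tJ}{\tilde J}
\newcommand{\bh}{\bar h}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Hawkes processes with non-summable interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonlinear Hawkes processes on $\zz^d$ with a smooth bounded rate function and independent random weights of both signs, which need not be absolutely summable. We prove that a translation invariant network exists, is unique in law and is the limit of finite networks as soon as the weights satisfy Kolmogorov's three-series condition. For a nonnegative memory kernel, this condition is also necessary.

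We next study weights of size $|i-j|^{-\alpha}$. The associated Poisson driven system is strongly well-posed when $\alpha\ge d$. When $d/2<\alpha<d$, it is well-posed in law, but pathwise uniqueness fails and the solution is not a function of the noise: given all the weights and all the Poisson measures, the number of spikes of a node has a mean conditional variance of order $t^{d/(d-\alpha)}$ at small times $t$.

The method also constructs the infinite volume Glauber dynamics of long-range spin glasses with bounded square-summable couplings, at every positive temperature.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

In a balanced neural network, each neuron receives many excitatory and inhibitory inputs, and their sum is moderate only because they cancel, see van Vreeswijk-Sompolinsky \cite{vs}. The theory of infinite networks does not use such cancellations. Denote by $J_{ij}$ the weight with which node $j$ acts on node $i$. Delattre-Fournier-Hoffmann \cite[Theorem 6]{dfh} build Hawkes processes on infinite graphs, as pathwise unique solutions to Poisson driven equations, under a condition that forces $\sum_j|J_{ij}|<\infty$ when the spontaneous rates are bounded below. Summability is also assumed by Massouli\'e \cite{m} and Galves-L\"ocherbach \cite{gl}, and it goes back to Liggett's construction \cite{l} of interacting particle systems. It excludes the basic example
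\begin{equation}\label{ex}
J_{ij}=\pm|i-j|^{-\alpha}\quad\hbox{with random signs},\qquad d/2<\alpha\le d,
\end{equation}
although the input produced by independent nodes then has a finite variance.

\vip

The weights \eqref{ex} are those of the long-range spin glass of Kotliar-Anderson-Stein \cite{kas}. At equilibrium, square summability has long been known to be the relevant condition: see Khanin-Sinai \cite{ks} for the free energy and Fr\"ohlich-Zegarlinski \cite{fz} for the high temperature phase. For dynamics, cancellations have been exploited in mean-field models, whose limit is an equation for one particle (Ben Arous-Guionnet \cite{bg}, Grunwald \cite{g}, Dembo-Lubetzky-Zeitouni \cite{dlz}). We know of no published well-posedness result for jump dynamics with the weights \eqref{ex} on the infinite lattice. One obstacle appears in Gandolfi-Newman-Stein \cite{gns}: some configurations produce infinite inputs, so that the rates are neither continuous nor everywhere defined. We will find a second one: for $\alpha<d$, no invariant coupling in a common filtration keeps two different copies of the network close.

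\subsection{Setting}

Throughout the paper, $J=(J_{ij})_{i,j\in\zz^d}$ is a real random array with a translation invariant law. We assume that the couples $(J_{ij},J_{ji})$, indexed by the unordered pairs $\{i,j\}$ (with $i=j$ allowed), are independent. This covers both directed and symmetric networks. We also fix a memory kernel $\varphi:[0,\infty)\to\rr$ and a rate function $h:\rr\to(0,\infty)$. To a counting process $Z^j$ starting from $0$, whose jumps we call spikes, we associate
$$
X^j_t=\int_0^{t-}\varphi(t-s)\,dZ^j_s .
$$
On every filtered space that we consider, $J$ is $\cF_0$-measurable. A series indexed by $\zz^d$ is said to \emph{converge} if the net of its finite partial sums converges in probability.

\begin{defi}\label{df}
A Hawkes network is a family $Z=(Z^i)_{i\in\zz^d}$ of adapted counting processes without common jumps such that

(i) for all $i$ and $t$, the series $U^i_t=\sum_jJ_{ij}X^j_t$ converges;

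(ii) for all $i$, $U^i$ has a predictable version and $Z^i$ has intensity $\lambda^i_t=h(U^i_t)$.

\noindent It is called invariant if the law of $(J,Z)$ is invariant under the translations of $\zz^d$.
\end{defi}

Invariance refers to space only. It means that the law of $Z$ given $J$ is translation covariant, a usual requirement for disordered systems, see Aizenman-Wehr \cite{aw}. Here it replaces the growth condition imposed on solutions in \cite{dfh}.

\subsection{Main results}

In Section \ref{wp}, we prove that there is an invariant Hawkes network, unique in law, whenever the series $\sum_jJ_{0j}$ converges (Theorem \ref{main}). No smallness is required. The network is the limit, in local total variation, of its finite range and finite volume approximations. When $\varphi\geq0$, the condition on the weights is necessary.

\vip

Section \ref{pl} deals with weights of size $|i-j|^{-\alpha}$. When $d/2<\alpha<d$, two copies of the network that differ somewhere at time $s$ differ on a fraction at least $c(t-s)^{d/(d-\alpha)}$ of the nodes shortly afterwards, at time $t$. This holds for every invariant coupling, however rare the initial differences (Theorem \ref{sep}). We deduce the following picture for invariant solutions to the Poisson driven system of \cite{dfh}, say with an exponential kernel and $h'>0$ (Theorems \ref{main} and \ref{ws}).
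\begin{center}
\vip
\begin{tabular}{l|l}
$\alpha\le d/2$ & no solution\\
$d/2<\alpha<d$ & uniqueness in law, no strong solution, no pathwise uniqueness\\
$\alpha\ge d$ & a pathwise unique strong solution
\end{tabular}
\vip
\end{center}
Section \ref{sg} extends existence and uniqueness to spin-flip dynamics.

\vip

Since coupling is not available, we prove uniqueness by estimating the gradient of the semigroup of a finite network. This gradient grows at a rate given by the \emph{operator norm} of the weights, which is sensitive to signs. The norm is not bounded uniformly in the volume, but it becomes $o(\log(1/\delta))$ once a fraction $\delta$ of the nodes is deleted. The deletion causes an error which is a power of $\delta$, and the dynamics multiplies this error by only $\delta^{-o(1)}$.

\vip

This balance is inspired by Yudovich's argument \cite{y} for the Euler equation. The gradient estimate is a computation of Bakry-\'Emery type \cite{be}; see Wang \cite{w} and Chen-Chen-Zhang \cite{ccz} for recent uses of this method for reversible spin systems. Reducing the norm of a random matrix by deleting few rows and columns is the subject of Le-Levina-Vershynin \cite{llv} and Rebrova-Vershynin \cite{rv}. We prove the versions of these tools that we need.

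\subsection{Notation}

We write $|k|$ for the sup norm on $\zz^d$, and $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. We put $\bh=\sup h$ and
\begin{gather*}
b(k)=\E[J_{0k}\ind_{\{|J_{0k}|\le1\}}],\qquad v(k)=\E[J_{0k}^2\wedge1],\qquad \kappa(k)=v(k)+|b(k)|,\\
\tJ_{ij}=J_{ij}\ind_{\{|J_{ij}|\le1\}}-b(j-i),\qquad q_{ij}=(J_{ij}^2\wedge1)+v(j-i).
\end{gather*}
For $B\subset\zz^d$, $v(B)$ and $\kappa(B)$ denote the sums over $B$, and $\kappa_R=\kappa(\{|k|>R\})$. For a finite $A\subset\zz^d$ and a time horizon $T$, we set $Z^A=(Z^i_t)_{i\in A,t\le T}$ and
$$
\Delta_A(Z,Z')=\sup_{|f|\le1}\big|\E[f(J,Z^A)]-\E[f(J,Z'^A)]\big|.
$$
This is the mean total variation norm of the difference between the laws of $Z^A$ and $Z'^A$ \emph{given all the weights}. The two processes may be defined on different spaces. Constants $c,C>0$ may change from line to line. Unless otherwise stated, they depend only on $d$, $h$, $\varphi$, $T$ and the law of $J$.

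\section{Well-posedness in law}\label{wp}

The following assumption is in force in the whole paper.

\begin{assumption}\label{ah}
The kernel $\varphi$ is measurable and locally bounded. The function $h$ is of class $C^2$, and $h,h',h''$ are bounded. Moreover, either $\inf h>0$, or $h'/h$ is bounded and the weights are bounded by a constant.
\end{assumption}

The second alternative covers the logistic function. Our condition on the weights is
\begin{equation}\label{K}
\sum_{k\in\zz^d}\kappa(k)<\infty .
\end{equation}
By Kolmogorov's three-series theorem, it says that $\sum_kJ_{0k}$ converges in whatever order it is summed.

\begin{rk}
Condition \eqref{K} holds if $\sum_k\E|J_{0k}|<\infty$. It holds if the weights are centred and $\sum_k\E[J_{0k}^2]<\infty$, since then $\kappa(k)\le2\E[J_{0k}^2]$. It also holds if $J_{0k}$ has the law of $a_k\xi$, with $\xi$ symmetric and $p$-stable and $\sum_k|a_k|^p<\infty$.
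\end{rk}

Let $Z^{[R]}$ be the network with weights $J_{ij}\ind_{\{|i-j|\le R\}}$. Its range is finite and its rates are bounded, so that it is given by the usual graphical construction, and $(J,Z^{[R]})$ is invariant. For a box $\Lambda$, let $Z^{[\Lambda]}$ be the finite network with weights $(J_{ij})_{i,j\in\Lambda}$.

\begin{thm}\label{main}
(i) Under \eqref{K}, there exists an invariant Hawkes network $Z$, and the law of $(J,Z)$ is unique.

\vip

(ii) Under \eqref{K}, for all $T>0$ and all finite nonempty $A\subset\zz^d$,
$$
\Delta_A(Z^{[R]},Z)\le C|A|\kappa_R^{1/16}\qquad\hbox{and}\qquad
\lim_{\Lambda\uparrow\zz^d}\frac1{|\Lambda|}\sum_{x:\,x+A\subset\Lambda}\Delta_{x+A}(Z^{[\Lambda]},Z)=0.
$$

(iii) Assume that $\varphi$ is nonnegative and not a.e.\ zero. If an invariant Hawkes network exists, then \eqref{K} holds.
\end{thm}

The process $X$ depends on $J$, so that even the convergence of $\sum_jJ_{ij}X^j_t$ requires an argument. Lemma \ref{series} shows that it holds for \emph{every} field with enough moments that is jointly invariant with $J$. We make no claim about solutions that are not invariant, and the exotic Gibbs states of \cite{gns} suggest that some restriction is needed. The exponent $1/16$ has not been optimised.

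\subsection{A gradient estimate}

Let $I$ be a finite set and let $\cZ_t$ be the set of finite point measures on $I\times[0,t]$. Consider bounded, positive, measurable rates $\ell_i(t,z)$, defined for $i\in I$, $t\le T$ and $z\in\cZ_t$, which depend only on the restriction of $z$ to $[0,t)$. Given $z\in\cZ_t$, let $(\zeta_s)_{t\le s\le T}$ be the history of the point process which has past $\zeta_t=z$ and then evolves with these rates. For $F:\cZ_T\to\rr$ bounded and measurable, put
$$
V(t,z)=\E[F(\zeta_T)],\qquad \nabla_iV(t,z)=V(t,z+\delta_{(i,t)})-V(t,z).
$$
Conditioning on the first spike shows that, for $z\in\cZ_t$, the map $s\mapsto V(s,z)$ is Lipschitz on $[t,T]$ and that
\begin{equation}\label{back}
\partial_sV(s,z)=-\sum_i\ell_i(s,z)\nabla_iV(s,z)\qquad\hbox{for a.e. }s.
\end{equation}
A \emph{perturbation} of $z\in\cZ_t$ is a family $(z^j)_{j\in I}$ of the form $z^j=z+\delta_{(j,s_j)}$, with $s_j\le t$.

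\begin{lem}\label{grad}
Assume that for all $t\le T$, all $z\in\cZ_t$ and all perturbations of $z$, the matrix $D_{ij}=\ell_i(t,z^j)-\ell_i(t,z)$ satisfies
\begin{equation}\label{hypD}
\|D\|\le K\qquad\hbox{and}\qquad \max_j\sum_i\frac{D_{ij}^2}{\ell_i(t,z)}\le K.
\end{equation}
Assume also that $|F(z^j)-F(z)|\le L$ for all $z\in\cZ_T$, all perturbations of $z$ and all $j$. Then $\|\nabla V(t,z)\|\le L|I|^{1/2}e^{3KT/2}$ for all $t\le T$ and $z\in\cZ_t$.
\end{lem}

\begin{proof}
Let $\Gamma(t)$ be the supremum of $\sum_j(V(s,z^j)-V(s,z))^2$ over all $s\in[t,T]$, all $z\in\cZ_s$ and all perturbations of $z$. This function is bounded and non-increasing, $\Gamma(T)\le L^2|I|$ and $\|\nabla V(t,z)\|^2\le\Gamma(t)$.

Fix $t$, $z\in\cZ_t$ and a perturbation of $z$. Run $\zeta$ from $z$, and set
$$
\zeta^j_s=\zeta_s-z+z^j,\qquad G_j(s)=V(s,\zeta^j_s)-V(s,\zeta_s).
$$
As $(\zeta^j_s)_j$ is a perturbation of $\zeta_s$, we have $\|G(s)\|^2\le\Gamma(s)$. Below, $\ell_i$, $\nabla_iV$ and $D$ are evaluated at $(s,\zeta_{s-})$ and at the perturbation $(\zeta^j_{s-})_j$. When node $i$ spikes, $G_j$ jumps by $H_{ij}=\nabla_iV(s,\zeta^j_{s-})-\nabla_iV$. Between spikes, \eqref{back} gives
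$$
G_j'=-\sum_i\ell_iH_{ij}-\sum_iD_{ij}(\nabla_iV+H_{ij}).
$$
Adding the two contributions, we find for a.e.\ $s$
\begin{equation}\label{bochner}
\frac d{ds}\E\|G(s)\|^2=\E\sum_{i,j}\Big(\ell_iH_{ij}^2-2G_jD_{ij}(\nabla_iV+H_{ij})\Big).
\end{equation}
Since $\ell_iH_{ij}^2-2G_jD_{ij}H_{ij}\ge-G_j^2D_{ij}^2/\ell_i$, the sum is at least
$$
-K\|G\|^2-2K\|G\|\,\|\nabla V\|\ge-3K\Gamma(s).
$$
We integrate over $[t,T]$ and take the supremum. This gives $\Gamma(t)\le\Gamma(T)+3K\int_t^T\Gamma(s)ds$, and Gr\"onwall's lemma completes the proof.
\end{proof}

\subsection{Stability of finite networks}

Let $\Lambda$ be a box with $N$ nodes. A family $(Z^i)_{i\in\Lambda}$ of adapted counting processes is \emph{admissible} if it has no common jumps and has predictable intensities $\lambda^i\le\bh$. Each $Z^i_T$ is then stochastically dominated by a Poisson variable with mean $\bh T$, so that all the moments of $X^i_t$ are bounded uniformly in $i$ and $t\le T$. The \emph{defect} of the family is
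$$
e_\Lambda(Z)=\frac1N\sum_{i\in\Lambda}\int_0^T\E\Big|\lambda^i_t-h\Big(\sum_{j\in\Lambda}J_{ij}X^j_t\Big)\Big|dt .
$$

\begin{prop}\label{stab}
Assume \eqref{K}. There is a constant $C$, not depending on $\Lambda$, such that for all admissible families $Z,Z'$ and all finite nonempty $A\subset\zz^d$,
$$
\frac1N\sum_{x:\,x+A\subset\Lambda}\Delta_{x+A}(Z,Z')\le C|A|\big(e_\Lambda(Z)+e_\Lambda(Z')\big)^{1/4}.
$$
\end{prop}

\begin{proof}
We compare both families with the same network, built on a large subset of $\Lambda$.

\vip

{\it Step 1.} Let $\e\in(0,1)$, let $n\ge1/\e$ be an integer and let $I\subset\Lambda$ be the $J$-measurable set given by Lemma \ref{norm} with $r=\e n$. The variable $Q=\sum_j(q_{0j}+q_{j0})$ is an integrable sum of independent variables with values in $[0,4]$, so that all its exponential moments are finite. Hence $\Pr(Q>\e n)\le\E[4^{Q/\e}]4^{-n}$ and
$$
\delta:=N^{-1}\E|\Lambda\setminus I|\le C_\e4^{-n}.
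$$
On $I$, consider the rates
$$
\ell_i(t,z)=h(u_i),\qquad u_i=\sum_{j\in I}J_{ij}\int_{[0,t)}\varphi(t-s)z(\{j\}\times ds).
$$
For any perturbation, $D_{ij}=h(u_i+J_{ij}y_j)-h(u_i)$, with $|y_j|\le\sup_{[0,T]}|\varphi|$. We use Taylor's formula when $|J_{ij}|\le1$ and the boundedness of $h$ otherwise, and get
$$
|D_{ij}-h'(u_i)\tJ_{ij}y_j|\le C\big(q_{ij}+|b(j-i)|\big).
$$
The matrix $(h'(u_i)\tJ_{ij}y_j)_{i,j\in I}$ has norm at most $C\sqrt{rn}$. The right hand side has row and column sums at most $Cr$ on $I$. By the Schur test, $\|D\|\le C(\sqrt{rn}+r)$. Next, both alternatives of Assumption \ref{ah} imply $D_{ij}^2/h(u_i)\le C(J_{ij}^2\wedge1)$, whose sum over $i\in I$ is at most $Cr$. Thus \eqref{hypD} holds with $K=C\sqrt\e\,n$, where $C$ depends neither on $\e$ nor on $n$. From now on, $\e$ is fixed, small enough that $e^{3KT/2}\le2^{n/8}$.

\vip

{\it Step 2.} Write $\ell_i(t)$ for the rate $\ell_i$ evaluated along $(Z^j)_{j\in I}$. We have
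$$
|\lambda^i_t-\ell_i(t)|^2\le C\Big|\lambda^i_t-h\Big(\sum_{j\in\Lambda}J_{ij}X^j_t\Big)\Big|
+C\Big(1\wedge\Big|\sum_{j\in\Lambda\setminus I}J_{ij}X^j_t\Big|\Big).
$$
We apply Lemma \ref{series}-(i), with $B=\zz^d$, to the vector $(X^j_t\ind_{\{j\notin I\}})_{j\in\Lambda}$, and then the Cauchy-Schwarz inequality. The weights $J_{ij}-b(j-i)$ contribute at most $C\delta^{1/4}$ to the average over $i$ of the expectation of the last term. The summable weights $b(j-i)$ contribute at most $C\delta^{1/2}$. Consequently,
\begin{equation}\label{err}
\frac1N\,\E\int_0^T\sum_{i\in I}|\lambda^i_t-\ell_i(t)|^2dt\le C\big(e_\Lambda(Z)+2^{-n/2}\big).
\end{equation}

{\it Step 3.} Take measurable functions $f_x$ bounded by $1$, and set
$$
F(z)=\sum_{x:\,x+A\subset I}f_x(J,z^{x+A}).
$$
Changing the spikes of one node changes $F$ by at most $2|A|$. For each value of $J$, Lemma \ref{grad} thus gives $\|\nabla V\|\le2|A|N^{1/2}2^{n/8}$. By \eqref{back}, with $\nabla_iV$ evaluated along the strict past of $Z^I$,
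$$
F(Z^I)-V(0,0)=\sum_{i\in I}\int_0^T\nabla_iV\,\big(dZ^i_t-\ell_i(t)dt\big).
$$
Since $J$ is $\cF_0$-measurable, the integrands are predictable, and we may replace $dZ^i_t$ by $\lambda^i_tdt$ in expectation. By \eqref{err} and the Cauchy-Schwarz inequality,
$$
\big|\E[F(Z^I)]-\E[V(0,0)]\big|\le C|A|N2^{n/8}\big(e_\Lambda(Z)^{1/2}+2^{-n/4}\big).
$$
The same holds for $Z'$, with the same number $\E[V(0,0)]$, because $V(0,0)$ is a function of $J$ alone. At most $|A||\Lambda\setminus I|$ translates of $A$ are contained in $\Lambda$ but not in $I$. We optimise over the $f_x$'s and obtain, with $\bar e=e_\Lambda(Z)+e_\Lambda(Z')$,
$$
\frac1N\sum_{x:\,x+A\subset\Lambda}\Delta_{x+A}(Z,Z')\le C|A|\big(2^{n/8}\bar e^{1/2}+2^{-n/8}\big)\qquad\hbox{for all }n\ge1/\e .
$$
If $\bar e=0$, let $n\to\infty$. If $\bar e>0$ is small, choose $n$ such that $2^{-n/8}$ is within a factor $2$ of $\bar e^{1/4}$. Otherwise the result is trivial, the left hand side being at most $2$.
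\end{proof}

\subsection{The infinite network}

\begin{proof}[Proof of Theorem \ref{main}]
We assume \eqref{K} in Steps 1 to 3.

\vip

{\it Step 1.} Consider any family $Z$ of counting processes such that $(J,Z)$ is invariant and, for all $t$, $Z^0_t$ is dominated by a Poisson variable with mean $\bh t$. By Lemma \ref{series}-(ii) and the summability of $b$, the series $U^i_t$ converge and
\begin{equation}\label{tail}
\E\Big[1\wedge\Big|\sum_{j\in i+B}J_{ij}X^j_t\Big|\Big]\le C\kappa(B)^{1/4}\qquad\hbox{for all $i$, all }B\subset\zz^d\hbox{ and all }t\le T.
\end{equation}
Fix $R_m\uparrow\infty$ such that $\sum_m\kappa_{R_m}^{1/4}<\infty$. For each $t$, the partial sums over $|j-i|\le R_m$ then converge a.s. We always take for $U^i_t$ their limit, and $0$ where the limit does not exist. This version is predictable, and it is a fixed measurable function of $(J,Z)$.

\vip

{\it Step 2.} Let $Z$ be an invariant Hawkes network. We apply \eqref{tail} at the nodes of $\Lambda$ whose distance to $\Lambda^c$ exceeds $R$. The other nodes form a vanishing fraction of $\Lambda$, whence
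$$
\limsup_{\Lambda\uparrow\zz^d}e_\Lambda(Z)\le C\kappa_R^{1/4},\qquad
\limsup_{\Lambda\uparrow\zz^d}e_\Lambda(Z^{[R]})\le C\kappa_R^{1/4}.
$$
As $R$ is arbitrary, $e_\Lambda(Z)\to0$. For two invariant families, $\Delta_{x+A}$ does not depend on $x$. Proposition \ref{stab} therefore shows that $\Delta_A(Z,Z')=0$ for any two invariant Hawkes networks, which is uniqueness. It also gives both claims of (ii), since $e_\Lambda(Z^{[\Lambda]})=0$.

\vip

{\it Step 3.} In the same way, $\Delta_A(Z^{[R]},Z^{[R']})\le C|A|\kappa_R^{1/16}$ for $R'\ge R$. For all $A$ and $T$, the law of $(J,(Z^{[R]})^A)$ thus converges in total variation. The limits are consistent and define the law of a couple $(J,Z)$. It is invariant, has no common jumps and inherits the Poisson domination, so that Step 1 applies.

Let $s<t\le T$ and let $g$, with $|g|\le1$, be a measurable function of $J$ and of finitely many coordinates of $Z$ up to time $s$. By \eqref{tail}, the inequality
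$$
\Big|\E\Big[g\Big(Z^i_t-Z^i_s-\int_s^th\Big(\sum_{|j-i|\le m}J_{ij}X^j_u\Big)du\Big)\Big]\Big|\le C\kappa_m^{1/4}
$$
holds for $Z^{[R]}$ whenever $R\ge m$. It passes to $Z$, by convergence in total variation and uniform integrability. Letting $m\to\infty$, we see that $Z^i_t-\int_0^th(U^i_u)du$ is a martingale in the filtration generated by $J$ and $Z$. This proves existence.

\vip

{\it Step 4.} We turn to (iii). Since $h>0$, there is $t$ such that $\E[X^0_t]>0$. Choose $a\in(0,1)$ such that $W_j=\ind_{\{X^j_t\ge a\}}$ has a positive mean. For any deterministic nonnegative numbers $p_j$,
\begin{equation}\label{avg}
\sum_jp_jW_j<\infty\ \hbox{ a.s.}\qquad\hbox{implies}\qquad\sum_jp_j<\infty .
\end{equation}
Otherwise the ratios $\sum_{|j|\le m}p_jW_j/\sum_{|j|\le m}p_j$, which are bounded and have mean $\E[W_0]>0$, would tend to $0$ a.s.

Put $\xi_j=J_{0j}X^j_t$. Since $\sum_j\xi_j$ converges, the sums $\sum_{j\in B}\pm\xi_j$ tend to $0$ in probability as $m\to\infty$, uniformly over the finite sets $B\subset\{|j|>m\}$ and the deterministic signs. The same then holds with independent uniform signs. By the Paley-Zygmund inequality, given $\xi$, the square of such a sum is at least $\frac12\sum_B\xi_j^2$ with probability at least $1/12$. Hence $\sum_j\xi_j^2<\infty$ a.s., and so $\sum_j(J_{0j}^2\wedge1)W_j<\infty$ a.s.

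A series of independent variables with values in $[0,1]$ diverges a.s.\ when its mean is infinite. The event
$$
\Big\{\sum_j(J_{0j}^2\wedge1)W_j<\infty,\ \sum_jv(j)W_j=\infty\Big\}
$$
is therefore negligible under the product of the laws of $(J_{0j})_j$ and $W$. By Lemma \ref{info}, the joint law is absolutely continuous with respect to this product. Thus $\sum_jv(j)W_j<\infty$ a.s., and $\sum_jv(j)<\infty$ by \eqref{avg}.

Lemma \ref{series}-(ii) now shows that $\sum_j(J_{0j}-b(j))X^j_t$ converges, so that $\sum_jb(j)X^j_t$ converges too. We sum separately over $\{b>0\}$ and $\{b<0\}$. As $X^j_t\ge0$, we get $\sum_j|b(j)|X^j_t<\infty$ a.s., and $\sum_j|b(j)|<\infty$ by \eqref{avg}.
\end{proof}

\section{Power law model}\label{pl}

\begin{assumption}\label{ap}
Let $\alpha>d/2$, $a_0=0$ and $a_k=|k|^{-\alpha}$ for $k\ne0$. There is $c_0\in(0,1]$ such that

(i) for all $k$, $\E[J_{0k}]=0$, $|J_{0k}|\le a_k$ and $\E[J_{0k}^2]\ge c_0a_k^2$;

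(ii) $|\varphi|\ge c_0$ on $(0,c_0]$, and $h'$ does not vanish.
\end{assumption}

Then $b=0$ and \eqref{K} holds. When $\alpha<d$, we set $\gamma=d/(d-\alpha)$.

\subsection{Separation of two copies}

An \emph{invariant coupling} is a pair $Z,Z'$ of Hawkes networks on the same filtered space, with the same weights, such that $(J,Z,Z')$ is invariant. For such a pair, let $\nu^j_t$ be the number of times in $(0,t]$ at which exactly one of $Z^j$ and $Z'^j$ jumps. We put
$$
S_t=\{j:\nu^j_t\ge1\},\qquad\rho(t)=\Pr(0\in S_t).
$$
The intensity of $\nu^j$ is at most $2\bh$. Counting the jumps that follow the first one, we find, for $t\le T$,
\begin{equation}\label{nu}
\E[(\nu^0_t-1)_+]\le2\bh t\rho(t),\qquad\E[(\nu^0_t)^3]\le C\rho(t).
\end{equation}

\begin{thm}\label{sep}
Suppose that Assumption \ref{ap} holds with $\alpha<d$. There are $c,t_0>0$ such that for every invariant coupling and all $0<s<t\le t_0$,
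$$
\Pr(S_s\ne\emptyset)=1\qquad\hbox{implies}\qquad\rho(t)\ge c(t-s)^\gamma .
$$
\end{thm}

The bound does not depend on $\rho(s)$. Informally, a typical node is at distance $\rho^{-1/d}$ from $S_t$, so that its two inputs differ by $\rho^{\alpha/d}$, and the solutions of $\rho'=\rho^{\alpha/d}$ can leave $0$. An analogous non-Lipschitz growth was predicted for mean-field balanced networks in \cite{vs}. The proof has to exclude two ways in which a coupling could do better: it could use the weights to make the differences cancel, or it could gather them in large clusters. Step 2 deals with the first, and Step 3 with the second.

\begin{proof}
We take $T=1$ and $t_0\le c_0\wedge(4\bh)^{-1}$. In Steps 1 and 2 we fix $u\in(s,t_0]$. We write $Y_j=X^j_u-X'^j_u$, which vanishes outside $S_u$, and $\sigma_u^2=\sum_{j\in S_u}a_j^2$. A nonempty invariant set is a.s.\ infinite, so that $\sigma_u>0$. Finally, $L_i(u)<\infty$ is the distance from $i$ to $S_u$.

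\vip

{\it Step 1.} Since $\sigma$ is non-decreasing, we have, with the convention $0/0=0$,
$$
\frac1{\sigma_u^2}\sum_ja_j^2\ind_{\{\nu^j_u\ge2\}}\le\sum_j\int_0^u\frac{a_j^2\ind_{\{j\in S_{r-}\}}}{\sigma_{r-}^2}\,d\nu^j_r .
$$
The mean of the right hand side is at most $2\bh t_0$. When $\nu^j_u=1$, we have $|Y_j|\ge c_0$ a.s. By Markov's inequality,
\begin{equation}\label{s1}
\Pr\Big(\sum_ja_j^2Y_j^2\ge c_0^2\sigma_u^2/2\Big)\ge1-4\bh t_0 .
\end{equation}

{\it Step 2.} Set $p=c_0^2/12$. We show that one can choose $t_0,\rho_0,c>0$ such that
\begin{equation}\label{s2}
\rho(u)\le\rho_0\qquad\hbox{implies}\qquad\Pr\big(L_0(u)\ge1,\ |\lambda^0_u-\lambda'^0_u|\ge cL_0(u)^{-\alpha}\big)\ge p/2 .
\end{equation}
For $\eta\in(0,1)$, let $\hat Y_j=\eta\lfloor Y_j/\eta\rfloor$. By \eqref{nu}, $\E[|Y_0|\mid0\in S_u]\le C$. Hence the entropy $\cH(\hat Y_0)$ is at most $\cH(\ind_{\{0\in S_u\}})+C_\eta\rho(u)$, which tends to $0$ with $\rho(u)$.

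In \eqref{pz} and \eqref{round}, the sums run over $|j|\le m$. For deterministic $y_j$'s, the variable $\sum J_{0j}y_j$ has second moment at least $c_0\sum a_j^2y_j^2$ and fourth moment at most $3(\sum a_j^2y_j^2)^2$. We apply the Paley-Zygmund inequality under the product of the laws of $(J_{0j})_j$ and $\hat Y$. We then return to the joint law by Lemma \ref{info} and Pinsker's inequality. With $c_1=(c_0/2)^{1/2}$, this gives
\begin{equation}\label{pz}
\Pr\Big(\Big|\sum J_{0j}\hat Y_j\Big|\ge c_1\Big(\sum a_j^2\hat Y_j^2\Big)^{1/2}\Big)\ge p-\cH(\hat Y_0)^{1/2}.
\end{equation}
To control the rounding error, write $Y_j-\hat Y_j=\int_0^\eta W_j^x\,dx$, where $W^x_j=\ind_{\{Y_j-\hat Y_j>x\}}\le\ind_{\{j\in S_u\}}$. The field $(\ind_{\{j\in S_u\}},W^x_j)_j$ takes three values at each node. If it were independent of $J$, the variable $f=|\sum J_{0j}W^x_j|/\sigma_u$ would satisfy $\E[e^f]\le2e^{1/2}$ by Hoeffding's lemma. Lemma \ref{info} and the entropy inequality thus give $\E[f]\le2\log3+\log(2e^{1/2})\le4$ under the true law. Integrating in $x$ and using Markov's inequality,
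\begin{equation}\label{round}
\Pr\Big(\Big|\sum J_{0j}(Y_j-\hat Y_j)\Big|>\sqrt\eta\,\sigma_u\Big)\le4\sqrt\eta .
\end{equation}
Also, $(\sum a_j^2\hat Y_j^2)^{1/2}\ge(\sum a_j^2Y_j^2)^{1/2}-\eta\sigma_u$. We combine this with \eqref{pz} and \eqref{round}, let $m\to\infty$ and use \eqref{s1}. With probability at least $p-\cH(\hat Y_0)^{1/2}-4\sqrt\eta-4\bh t_0$, we get
$$
|U^0_u-U'^0_u|\ge\big[c_1(c_0/\sqrt2-\eta)-\sqrt\eta\,\big]\sigma_u .
$$
Fix $\eta$ such that the bracket is positive and $4\sqrt\eta\le p/10$. Fix $t_0$ such that $4\bh t_0\le p/10$, and then $\rho_0\le p/10$ such that $\rho(u)\le\rho_0$ implies $\cH(\hat Y_0)^{1/2}\le p/10$. By \eqref{tail}, there is $M$, not depending on $u$ or on the coupling, such that $\Pr(|U^0_u|>M)\le p/10$. For $|x|\le M$, we have $|h(x)-h(x')|\ge c(1\wedge|x-x'|)$, since $h'$ is continuous and does not vanish. Finally, $\Pr(L_0(u)=0)=\rho(u)$, and $\sigma_u\ge L_0(u)^{-\alpha}$ when $L_0(u)\ge1$. This proves \eqref{s2}.

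\vip

{\it Step 3.} We may assume that $\rho(t)\le\rho_0$, since otherwise there is nothing to prove. Put $g(x)=(1+x)^{\alpha-d}$. The process $g(L_0(u))$ is non-decreasing. If $\nu^i$ jumps at time $u$ and $1\vee2|i|\le L_0(u-)$, then $1+L_0$ is multiplied by at most $2/3$, so that $g(L_0)$ increases by at least $cg(L_0(u-))$. At most two of the processes $\nu^i$ jump at a given time. Moreover, for $f\ge0$ bounded and predictable,
$$
\E\int_s^tf\,d\nu^i\ge\E\int_s^tf\,\mathrm{sgn}(\lambda^i-\lambda'^i)\,d(Z^i-Z'^i)=\E\int_s^tf\,|\lambda^i_u-\lambda'^i_u|\,du .
$$
Using these facts and then invariance, we obtain
\begin{align*}
\E[g(L_0(t))]&\ge c\int_s^t\sum_i\E\Big[g(L_0(u))\ind_{\{1\vee2|i|\le L_0(u)\}}|\lambda^i_u-\lambda'^i_u|\Big]du\\
&=c\int_s^t\E\Big[|\lambda^0_u-\lambda'^0_u|\sum_kg(L_k(u))\ind_{\{1\vee2|k|\le L_k(u)\}}\Big]du .
\end{align*}
If $L_0\ge1$, there are at least $(L_0/3)^d$ nodes $k$ with $|k|\le L_0/3$, and each of them satisfies $1\vee2|k|\le L_k\le4L_0/3$. The last sum is then at least $cL_0^\alpha$. By \eqref{s2}, we conclude that $\E[g(L_0(t))]\ge c(t-s)$.

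On the other hand, $\Pr(L_0(t)\le m)\le(2m+1)^d\rho(t)$ for every integer $m\geq0$. Since $\gamma>1$,
$$
\E[g(L_0(t))]=\int_0^1\Pr\big(g(L_0(t))>y\big)dy\le\int_0^1\min\{1,2^dy^{-\gamma}\rho(t)\}dy\le C\rho(t)^{1/\gamma}.
$$
The result follows.
\end{proof}

\subsection{Weak and strong solutions}

Let $\pi=(\pi^i)_{i\in\zz^d}$ be adapted i.i.d.\ Poisson measures on $[0,\infty)^2$ with intensity $ds\,dz$, such that for all $t$ the part of $\pi$ after time $t$ is independent of $\cF_t$. The system of \cite{dfh} reads
\begin{equation}\label{sde}
Z^i_t=\int_0^t\int_0^\infty\ind_{\{z\le h(U^i_s)\}}\pi^i(ds\,dz),\qquad i\in\zz^d,\ t\ge0 .
\end{equation}
An adapted solution is called invariant if $(J,\pi,Z)$ is invariant. It is then an invariant Hawkes network, so that the law of $(J,Z)$ is unique. It is called \emph{strong} if each $Z^i_t$ is a.s.\ a function of $J$ and of $\pi$ up to time $t$.

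Invariant solutions exist. Indeed, take the network of Theorem \ref{main}, give each spike $(i,s)$ an independent uniform mark in $[0,\lambda^i_s]$, and add the points of independent Poisson measures lying in $\{z>\lambda^i_s\}$. This produces Poisson measures in the enlarged filtration, see Br\'emaud-Massouli\'e \cite{bm} and \cite[Proposition 3]{dfh}, and the construction commutes with translations.

\begin{thm}\label{ws}
Suppose that Assumption \ref{ap} holds.

\vip

(i) If $\alpha\ge d$, every invariant solution to \eqref{sde} is strong, and two invariant solutions with the same $J$ and $\pi$ coincide.

\vip

(ii) If $\alpha<d$, there are $c,C,t_0>0$ such that every invariant solution satisfies
$$
ct^\gamma\le\E\big[\Var(Z^0_t\mid J,\pi)\big]\le Ct^\gamma\qquad\hbox{for all }t\le t_0 .
$$
In particular, no invariant solution is strong. Moreover, there are two distinct invariant solutions on the same filtered space, with the same $J$ and $\pi$.
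\end{thm}

Point (ii) resembles the behaviour of stochastic flows with rough coefficients, see Le Jan-Raimond \cite{lr}. Here $h$ is smooth, and the additional randomness is due only to the range of the interaction.

\begin{proof}
{\it Step 1.} Consider an invariant coupling of two solutions driven by the same $\pi$. Then $m(t)=\E[\nu^0_t]=\int_0^t\E|\lambda^0_u-\lambda'^0_u|du$. We split $U^0_u-U'^0_u=\sum_jJ_{0j}(X^j_u-X'^j_u)$ at distance $R\ge1$. We bound the near part by absolute values and the far part by Lemma \ref{series}-(ii), in which $Q_0^{\{|k|>R\}}\le CR^{d-2\alpha}$. By \eqref{nu} and since $\rho\le m$, a.e.\ on $[0,T]$ and for all $R\geq1$,
$$
m'\le Cm\sum_{|k|\le R}a_k+CR^{d/2-\alpha}\sqrt m .
$$
If $\alpha\ge d$, take $R=2+m^{-1/d}$ when $m>0$. This gives $m'\le Cm\log(2+1/m)$, whence $m=0$ by Osgood's lemma. If $\alpha<d$, we have $m\le1$ on $[0,t_0]$ and we take $R=m^{-1/d}$. This gives $m'\le Cm^{\alpha/d}$, whence $m(t)\le Ct^\gamma$.

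\vip

{\it Step 2.} We build couplings in the manner of Yamada-Watanabe \cite{yw}. Fix an invariant solution, and let $\cK(J,\pi)$ be the law of $Z$ given $(J,\pi)$. This kernel a.s.\ commutes with translations. Its marginal on $[0,t]$ depends only on $J$ and on $\pi$ up to time $t$, because the rest of $\pi$ is independent of $\cF_t$.

For $s\ge0$, let $\pi^{(s)}$ be equal to $\pi$ after time $s$ and to an independent copy of $\pi$ up to time $s$. Given $(J,\pi,\pi^{(s)})$, draw $Z$ and $Z'$ independently, with laws $\cK(J,\pi)$ and $\cK(J,\pi^{(s)})$. By the previous paragraph, the parts of $\pi$ and $\pi^{(s)}$ after time $t$ are independent of the $\sigma$-field generated by $J$ and by $\pi,\pi^{(s)},Z,Z'$ up to time $t$. In this filtration, $Z$ and $Z'$ thus solve \eqref{sde}, driven by $\pi$ and $\pi^{(s)}$ respectively, and they form an invariant coupling. With $\mu(J,\pi)=\E[Z^0_t\mid J,\pi]$,
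\begin{equation}\label{var}
\E[(Z^0_t-Z'^0_t)^2]=2\E[\Var(Z^0_t\mid J,\pi)]+\E\big[(\mu(J,\pi)-\mu(J,\pi^{(s)}))^2\big].
\end{equation}

{\it Step 3.} Take $s=0$. The last term of \eqref{var} vanishes, and the left hand side is at most $Cm(t)$ by \eqref{nu}. Step 1 gives the upper bound in (ii). For $\alpha\ge d$, it shows that the conditional variance is zero for all $t$, so that the solution is strong. Two invariant solutions with the same $(J,\pi)$ are then functions of $(J,\pi)$ that commute with translations. They form an invariant coupling, and they coincide by Step 1. This proves (i).

\vip

{\it Step 4.} Let $\alpha<d$ and $0<s<t\le t_0$. If $Z$ had no spike in $(0,s]$, all its intensities would be equal to $h(0)$ on this interval, and no $\pi^i$ would charge $(0,s]\times[0,h(0)]$. This has probability zero. As $\pi$ and $\pi^{(s)}$ have no common time in $(0,s]$, we deduce that $S_s\ne\emptyset$ a.s. By \eqref{nu} and Theorem \ref{sep},
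$$
\E[(Z^0_t-Z'^0_t)^2]\ge\Pr(\nu^0_t=1)\ge(1-2\bh t)\rho(t)\ge c(t-s)^\gamma .
$$
By martingale convergence, $\mu(J,\pi)$ is the limit in $L^2$, as $r\downarrow0$, of functions of $J$ and of the part of $\pi$ after time $r$. Such a function takes the same value at $\pi$ and at $\pi^{(s)}$ when $s<r$. Hence the last term of \eqref{var} tends to $0$ with $s$, which proves the lower bound in (ii). By \eqref{var} with $s=0$, the two solutions built in Step 2 from the same $\pi$ are then distinct.
\end{proof}

\section{Spin glass dynamics}\label{sg}

We now let $Z^i$ count the flips of a spin. Fix the joint law of $J$ and of an $\cF_0$-measurable initial configuration $\omega\in\{-1,1\}^{\zz^d}$, and assume that it is invariant. The configuration may depend on $J$ in any way. For example, it may be constant, or drawn from a translation covariant Gibbs state at any temperature. A \emph{spin network} is defined as in Definition \ref{df}, with
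$$
X^i_t=\omega_i(-1)^{Z^i_{t-}},\qquad\lambda^i_t=h(-X^i_tU^i_t).
$$
When $J$ is symmetric with zero diagonal and $h(u)=(1+e^{-2\beta u})^{-1}$, this is the heat-bath Glauber dynamics at inverse temperature $\beta$. In that case Assumption \ref{ah} requires bounded couplings: it covers \eqref{ex}, but not Gaussian couplings.

\begin{thm}\label{spin}
Under \eqref{K}, points (i) and (ii) of Theorem \ref{main} hold for spin networks, with $(J,\omega)$ in place of $J$ in the definitions of invariance and of $\Delta_A$.
\end{thm}

\begin{proof}
The lemmas of the Appendix allow any dependence between $X$ and $J$. The only new feature is that the rate of a node depends strongly on its own past, which affects the diagonal of $D$ in Lemma \ref{grad}.

We therefore call perturbation of $z\in\cZ_t$ any family $(z^j)_{j\in I}$ in $\cZ_t$ such that $z^j$ and $z$ differ only at node $j$. We define $\Gamma$ accordingly, and we require \eqref{hypD} only for the matrix $D$ with its diagonal replaced by zero. Identity \eqref{bochner} is unchanged, and its terms with $i\ne j$ are treated as before. In the terms with $i=j$, we drop $\ell_jH_{jj}^2\ge0$, use that $|D_{jj}|\le\bh$ and write
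$$
\nabla_jV+H_{jj}=\big[V(s,\zeta^j_{s-}+\delta_{(j,s)})-V(s,\zeta_{s-})\big]-G_j(s-).
$$
The family $(\zeta^j_{s-}+\delta_{(j,s)})_j$ is again a perturbation of $\zeta_{s-}$. The vector above thus has norm at most $2\Gamma(s)^{1/2}$, and the diagonal terms add up to at least $-4\bh\Gamma(s)$. Lemma \ref{grad} holds with an additional factor $e^{2\bh T}$.

In Step 1 of the proof of Proposition \ref{stab}, we now have, for $i\ne j$,
$$
D_{ij}=h\big(\epsilon_i(u_i+J_{ij}y_j)\big)-h(\epsilon_iu_i),\qquad\epsilon_i=\pm1,\quad|y_j|\le2 .
$$
The same estimates apply to the matrix defined by this formula for all $i,j$, and removing its diagonal at most doubles its norm. The bound $L=2|A|$ of Step 3 is valid for arbitrary changes at one node. Hence Proposition \ref{stab} holds, and Steps 1 to 3 of the proof of Theorem \ref{main} apply with the new expressions of $X$ and $\lambda$.
\end{proof}

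\section{Appendix: random weights}

We first record a self-normalised exponential inequality, of the kind used by Bercu-Touati \cite{bt}. For every finitely supported deterministic array $(c_{ij})$,
\begin{equation}\label{mgf}
\E\exp\Big(\sum_{i,j}c_{ij}\tJ_{ij}-2\sum_{i,j}c_{ij}^2q_{ij}\Big)\le1 .
\end{equation}
Indeed, $e^{x-x^2/2}\le1+x+x^2/2$ on $\rr$, so that $\E\exp(\xi-(\xi^2+\E[\xi^2])/2)\le1$ for every centred bounded $\xi$. We apply this to the independent variables $c_{ij}\tJ_{ij}+c_{ji}\tJ_{ji}$ (one for each pair with $i\neq j$) and $c_{ii}\tJ_{ii}$. We then use that $\tJ_{ij}^2+\E[\tJ_{ij}^2]\le2q_{ij}$, which follows from $b^2\le v$.

\vip

In the next lemma, $X$ may depend on $J$ in any way. We set
$$
Q^B_j=\sum_{i:\,j-i\in B}q_{ij},\qquad w(x)=(1+|x|)^3\ind_{\{x\ne0\}}.
$$

\begin{lem}\label{series}
Assume that $\sum_kv(k)<\infty$, and let $B\subset\zz^d$.

\vip

(i) For every box $\Lambda$ with $N$ nodes and every random vector $X\in\rr^\Lambda$,
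$$
\frac1N\sum_{i\in\Lambda}\E\Big[1\wedge\Big|\sum_{j\in\Lambda\cap(i+B)}(J_{ij}-b(j-i))X_j\Big|\Big]\le5\Big(\frac1N\sum_{j\in\Lambda}\E[Q^B_jw(X_j)]\Big)^{1/2}.
$$

(ii) If $(J,X)$ is invariant and $\E[X_0^6]<\infty$, the series $\sum_{j\in B}(J_{0j}-b(j))X_j$ converges and
$$
\E\Big[1\wedge\Big|\sum_{j\in B}(J_{0j}-b(j))X_j\Big|\Big]\le5\,\E[Q^B_0w(X_0)]^{1/2}\le Cv(B)^{1/4},
$$
where $C$ depends only on $v(\zz^d)$ and on an upper bound for $\E[X_0^6]$.
\end{lem}

\begin{proof}
Let $M=(\tJ_{ij}\ind_{\{j-i\in B\}})_{i,j\in\Lambda}$ and $\theta>0$. We apply \eqref{mgf} with $c_{ij}=\theta y_ix_j\ind_{\{j-i\in B\}}$, sum over $y\in\{-1,1\}^\Lambda$ and $x\in\{-1,0,1\}^\Lambda$, and use Jensen's inequality:
$$
\E\max_{x,y}\Big(\theta\langle y,Mx\rangle-2\theta^2\sum_jQ^B_jx_j^2\Big)\le N\log6\le2N .
$$
Optimising in $\theta$, we see that every random $W\in\{-1,0,1\}^\Lambda$ satisfies
$$
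\E\sum_i|(MW)_i|\le4\Big(N\sum_j\E[Q^B_jW_j^2]\Big)^{1/2}.
$$
Now $X_j=\int_0^\infty\mathrm{sgn}(X_j)\ind_{\{|X_j|>s\}}ds$. Let $m=N^{-1}\sum_j\E[Q^B_jw(X_j)]$. The Cauchy-Schwarz inequality and the identity $\int_0^\infty(1+s)^{-2}ds=1$ give
$$
\frac1N\E\sum_i|(MX)_i|\le4\Big(\int_0^\infty\frac{(1+s)^2}N\sum_j\E[Q^B_j\ind_{\{|X_j|>s\}}]ds\Big)^{1/2}\le4\sqrt m .
$$
It remains to treat $J_{ij}-b(j-i)-\tJ_{ij}=J_{ij}\ind_{\{|J_{ij}|>1\}}$. These weights affect at most $\sum_jQ^B_j\ind_{\{X_j\ne0\}}$ rows. The left hand side of (i) is thus at most $\min\{1,m+4\sqrt m\}\le5\sqrt m$.

\vip

For finite $B$, the first inequality of (ii) follows by letting $\Lambda\uparrow\zz^d$. The second one holds for all $B$ by the Cauchy-Schwarz inequality, because $Q^B_0$ has mean $2v(B)$ and variance at most $v(B)$. The finite partial sums are therefore Cauchy in probability, and the first inequality passes to infinite sets $B$.
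\end{proof}

We next reduce the operator norm by deleting few nodes. The decomposition of test vectors according to the size of their entries goes back to Friedman-Kahn-Szemer\'edi \cite{fks}.

\begin{lem}\label{norm}
Let $\Lambda$ be a box with $N$ nodes, let $r\ge1$ and let $n\ge1$ be an integer. Put $Q=\sum_j(q_{0j}+q_{j0})$. There is a $J$-measurable set $I\subset\Lambda$ such that
$$
\sum_{j\in\zz^d}(q_{ij}+q_{ji})\le r\ \hbox{ for all }i\in I,\qquad\|(\tJ_{ij})_{i,j\in I}\|\le89\sqrt{rn},
$$
and $\E|\Lambda\setminus I|\le N\big(\Pr(Q>r)+46\cdot4^{-n}\big)$.
\end{lem}

\begin{proof}
Let $\Sigma=\Lambda\times\{1,2\}$. Let $S$ be the symmetric matrix indexed by $\Sigma$ with $S_{(i,1),(j,2)}=\tJ_{ij}$ and with zero diagonal blocks, and build $\bar q$ from $q$ in the same way. By \eqref{mgf}, every deterministic array $c$ satisfies
\begin{equation}\label{mgf2}
\E\exp\Big(\sum_{a,a'\in\Sigma}c_{aa'}S_{aa'}-4\sum_{a,a'\in\Sigma}c_{aa'}^2\bar q_{aa'}\Big)\le1 .
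\end{equation}
We put $\Lambda_0=\{i\in\Lambda:\sum_j(q_{ij}+q_{ji})\le r\}$, $\Sigma_0=\Lambda_0\times\{1,2\}$, $k=\sqrt{rn}$ and $\theta=\sqrt{n/r}$.

\vip

{\it Step 1.} Let $G=\{0\}\cup\{\pm2^{-l}:0\le l\le n\}$. For $x\in G^\Sigma$, let $x^{(l)}$ be obtained from $x$ by cancelling the entries of modulus less than $2^{-l}$, so that $x^{(-1)}=0$ and $x^{(n)}=x$. For $0\le l\le n$, let $N_l$ be the number of nonzero entries of $x^{(l)}$, and set
$$
T_l=\big\langle x^{(l)}+x^{(l-1)},S(x^{(l)}-x^{(l-1)})\big\rangle,\qquad
P_l=\sum_{a,a'}\bar q_{aa'}(x^{(l)}_a)^2\ind_{\{|x_{a'}|=2^{-l}\}}.
$$
These three quantities depend on $x$ only through $x^{(l)}$. Define
$$
M_l=\max_x\big(\theta4^lT_l-16\theta^24^lP_l-4nN_l\big)\ge0 .
$$
We use \eqref{mgf2} with $c_{aa'}=\theta4^l(x^{(l)}+x^{(l-1)})_a(x^{(l)}-x^{(l-1)})_{a'}$ and sum over the values of $x^{(l)}$. This gives
$$
\E[M_l]\le\log\E[e^{M_l}]\le2N\log\big(1+2(n+1)e^{-4n}\big)\le N4^{-n}.
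$$
Hence $M=\sum_l4^{-l}M_l$ has mean at most $2N4^{-n}$. For $x$ supported in $\Sigma_0$, we have $\sum_lT_l=\langle x,Sx\rangle$, $\sum_lP_l\le r\|x\|^2$ and $\sum_l4^{-l}N_l\le\frac43\|x\|^2$. Therefore
$$
\langle x,Sx\rangle\le\Big(16\theta r+\frac{16n}{3\theta}\Big)\|x\|^2+\frac M\theta\le k\big(22\|x\|^2+M\big).
$$

{\it Step 2.} Let now $x\in[-1,1]^{\Sigma_0}$. Round its entries, independently and without bias, to neighbouring points of $G$. As $S$ has zero diagonal, the rounded vector $\hat x$ is such that $\langle\hat x,S\hat x\rangle$ has mean $\langle x,Sx\rangle$. Since $\hat x_a^2\le4x_a^2+4^{-n}$, Step 1 yields
$$
\langle x,Sx\rangle\le k\big(88\|x\|^2+44N4^{-n}+M\big).
$$

{\it Step 3.} Let $x^*$ maximise $\langle x,Sx\rangle-89k\|x\|^2$ on $[-1,1]^{\Sigma_0}$. The maximum is nonnegative, so that $\|x^*\|^2\le44N4^{-n}+M$ by Step 2. This bounds the number of coordinates with $|x^*_a|=1$. On the remaining coordinates, the second order condition for a maximum shows that $S-89k\,\mathrm{Id}$ is negative semidefinite.

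Let $I$ be the set of all $i\in\Lambda_0$ such that $|x^*_{(i,1)}|<1$ and $|x^*_{(i,2)}|<1$. The largest eigenvalue of $S$ restricted to $I\times\{1,2\}$ is $\|(\tJ_{ij})_{i,j\in I}\|$, which is thus at most $89k$. Moreover, $|\Lambda_0\setminus I|\le44N4^{-n}+M$. To ensure measurability, we replace $I$ by the first, in some fixed order, of the largest subsets of $\Lambda_0$ satisfying this norm bound.
\end{proof}

Finally, an invariant field carries little information about any one row of $J$. We denote by $\cH$ the Shannon entropy. The mutual information $\cI(\xi;\xi')$ is the relative entropy of the law of $(\xi,\xi')$ with respect to the product of its marginals. The proof follows that of Shearer's inequality \cite{cgfs}.

\begin{lem}\label{info}
Let $W=(W_j)_{j\in\zz^d}$ be a field with values in a countable set, such that $(J,W)$ is invariant. Then $\cI\big((J_{0j})_{j\in\zz^d};W\big)\le2\cH(W_0)$.
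\end{lem}

\begin{proof}
Fix two boxes $A$ and $\Lambda$, and put $Y=(W_j)_{j\in\Lambda+A}$. Let $\xi_1,\dots,\xi_m$ be the independent couples of weights attached to the pairs $\{i,j\}$ with $i\in\Lambda$ and $j\in i+A$. For $E\subset\{1,\dots,m\}$, the chain rule and independence give
$$
\cI\big((\xi_k)_{k\in E};Y\big)=\sum_{k\in E}\cI\big(\xi_k;Y,(\xi_l)_{l\in E,\,l<k}\big)\le\sum_{k\in E}\cI\big(\xi_k;Y,(\xi_l)_{l<k}\big),
$$
with equality when $E=\{1,\dots,m\}$. Each couple is involved in at most two rows of $J$. Summing over the rows $i\in\Lambda$ and using invariance,
$$
|\Lambda|\,\cI\big((J_{0j})_{j\in A};(W_j)_{j\in A}\big)\le2\,\cI\big((\xi_k)_{k\le m};Y\big)\le2\cH(Y)\le2|\Lambda+A|\,\cH(W_0).
$$
We let $\Lambda\uparrow\zz^d$, and then $A\uparrow\zz^d$.
\end{proof}

\end{document}
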